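\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\D{\mathcal D}\def\E{\mathcal E}\def\F{\mathcal F}\def\K{\mathcal K}
\def\M{\mathcal M}\def\N{\mathcal N}\def\P{\mathcal P}\def\Q{\mathcal Q}
\def\T{\mathcal T}\def\Y{\mathcal Y}
\def\bC{\mathbb C}\def\bN{\mathbb N}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\sA{\mathsf A}\def\sB{\mathsf B}\def\sC{\mathsf C}
\def\sD{\mathsf D}\def\sH{\mathsf H}\def\sZ{\mathsf Z}
\def\dk{\mathfrak k}\def\dsp{\mathfrak{sp}}
\def\rd{\mathrm d}\def\rs{\mathrm s}\def\rt{\mathrm t}
\def\Sp{\mathrm{Sp}}
\def\gr{\operatorname{gr}}\def\dv{\operatorname{div}}
\def\l{\lambda}\def\ep{\epsilon}\def\p{\partial}
\def\meno{\medbreak\noindent}

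\title[Invariants of operators on contact manifolds]
{The linear invariants of differential operators on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all contact-invariant linear maps from differential
operators between tensor densities to irreducible tensor fields,
for every order and all density degrees. This completes the subsymbol
theorem of Conley and Ovsienko, which produces one such map for
non-resonant degrees. We show that their fine filtration is governed by
Legendrian curves. It therefore exists for all degrees, contrary to one
of their conjectures. We prove their other conjecture, that its layers
are uniserial. For all non-resonant degrees and half of the resonant
ones, we find the full lattice of invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction}

On a contact manifold $M$, the linear differential operators between
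tensor densities form a module over the Lie algebra $\K(M)$ of contact
vector fields. One may ask which tensor fields can be extracted from an
operator invariantly, and which classes of operators can be singled out
invariantly. The principal symbol and the Heisenberg order are the
classical examples.

Conley and Ovsienko \cite{CO} discovered a further example of each kind.
Their \emph{subsymbol} attaches to an operator of order $k$ a density
which detects its terms of order $k-1$. Applied to the Laplace--Beltrami
operator, it yields the Riemannian curl of \cite{BO15}. Their
\emph{fine filtration} gives order~1 to the directions in the contact
distribution and order~3 to the transverse direction. Both are
constructed from a projectively equivariant quantization, and both
theorems assume that the density degrees are non-resonant.

Our first main result is the list of all linear invariants of an operator
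with values in an irreducible tensor bundle. There is no restriction on
the order or on the degrees. In particular, we determine exactly when the
subsymbol exists, and we show that, apart from the evaluation of an
operator or its adjoint on the function~1, no invariant extends a fine
symbol by more than one order.

Our second main result is a geometric definition of the fine filtration,
by order of vanishing along Legendrian curves. It is valid for all
degrees, and so disproves the conjecture of \cite[Section~2.4]{CO} that
the filtration does not exist at resonance.

Our third main result describes all invariant subspaces, outside a subset
of the resonant degrees. We also prove that the layers of the fine
filtration are uniserial in the polynomial category for all degrees.
Uniseriality for generic degrees is the second conjecture of
\cite[Section~2.4]{CO}.

Let us mention the other work closest to ours. Modules of differential
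operators over the Lie algebra of all vector fields were compared in
\cite{LMT96}, and their symmetries on the circle were classified in
\cite{GMO05}. In the contact setting, invariant operators on vector
fields and on symbols were studied in \cite{Ov06,FMP07,FMP08}. We know of
no earlier classification of the contact invariants of the operators
themselves in dimension at least~3.

The proofs use no quantization, which is why resonances cause no
difficulty. We follow Rudakov's method of singular vectors \cite{Rud74},
and encode a singular vector as a polynomial solution of differential
equations, as in the F-method \cite{KOSS15}. In a frame adapted to the
Heisenberg group these equations reduce to ordinary differential
equations.

Section~\ref{Results} contains the definitions and the statements.
In Section~\ref{Euclid} we derive the equivariance equations, and in
Section~\ref{Singular} we solve them. Section~\ref{Fine} treats the fine
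filtration and Section~\ref{Sub} the submodules.

\section{Main results}\label{Results}

Throughout, $M$ is a connected manifold of dimension $m=2\ell+1\ge3$ with
a co-oriented contact distribution $\Xi$. All sections have complex
coefficients.

\subsection{Definitions}

For $\l\in\bC$, let $\F_\l(M)$ be the space of sections of
$|\Lambda^mT^*M|^\l$. Let $\D^k_{\l,\mu}(M)$ be the space of differential
operators of order $\le k$ from $\F_\l(M)$ to $\F_\mu(M)$. We often omit
$M$, $\l$, and $\mu$. Put
\[
 N:=\ell+1,\quad \delta:=\mu-\l,\quad w:=2N\delta,\quad
 \ep_c:=w-2N-2c,\quad \gamma_c:=2N\l+c,
\]
so that $\ep_c+2\gamma_c=2N(\l+\mu-1)$. The contact-resonant degrees of
\cite{CO} are those with $w\in\{2,3,4,\dots\}$.

A \emph{Darboux chart} has coordinates
$(u,z)=(x_1,\dots,x_\ell,y_1,\dots,y_\ell,z)$ in which
$\theta=dz+\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ is a positive contact form.
We write $\E_u$ for the Euler operator in the variables $u$, and similarly
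for other variables. Set
\[
 D_{x_i}:=\p_{x_i}+\tfrac12y_i\p_z,\qquad
 D_{y_i}:=\p_{y_i}-\tfrac12x_i\p_z,\qquad E:=\E_u+2\E_z.
\]
The bundle $\Xi$ has structure group $\bR_+\times\Sp(2\ell,\bR)$. Let
$V=\bC^{2\ell}$ be the basic module of $\Sp$.

\meno{\bf Definition.}
\begin{enumerate}
\item[(i)] Let $W$ be an irreducible finite dimensional $\Sp$-module and
$t\in\bC$. The \emph{tensor module} $\T(W,t)$ consists of the sections of
the associated bundle with fiber $W$ for which the Lie derivative along
$E$ multiplies values at the origin by $t$. Thus $\F_\nu=\T(\bC,2N\nu)$.
\item[(ii)] In a Darboux chart, an operator $T$ has a \emph{total symbol}
$P=\sum P_{n,c}\,\zeta^c$, where $P_{n,c}$ is a form of degree $n$ in
$\xi_{x_i},\xi_{y_i}$ with smooth coefficients. One recovers $T$ by
substituting $D_{x_i},D_{y_i},\p_z$ for $\xi_{x_i},\xi_{y_i},\zeta$ and
symmetrizing, with the coefficients on the left.
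\item[(iii)] The \emph{Heisenberg filtration} $\P^d$ is defined by
$P_{n,c}=0$ for $n+2c>d$. Its graded module is the direct sum of the
\emph{fine symbol modules}
\[
 \Sigma_{n,c}:=\T(S^nV,\,w-n-2c).
\]
For a subspace $\N$, we write $\gr\N$ for its associated graded space.
\end{enumerate}

\medskip
In the notation of \cite{CO}, $\Sigma_{n,c}$ is
$\Sigma^{n+c,\,n+2c}_\delta$.

\subsection{The differential invariants}

Write
\[
 \dv:=\sum_i(D_{x_i}\p_{\xi_{x_i}}+D_{y_i}\p_{\xi_{y_i}}),\qquad
 \nabla g:=\sum_i(\xi_{y_i}D_{x_i}g-\xi_{x_i}D_{y_i}g).
\]
On functions, $\nabla$ is the invariant operator
$g\mapsto dg|_\Xi$ from $\F_0$ to $\T(V,1)$. For $T\in\D^k$ and $k\ge1$,
consider the local expressions
\begin{align*}
 \rd^k(T)&:=\dv P_{1,k-1}+k\,\p_zP_{0,k},\\
 \rs^k(T)&:=\ep_{k-1}P_{0,k-1}+\gamma_{k-1}\,\rd^k(T),\\
 \rt^k(T)&:=(w-2k)P_{1,k-1}+2k\,\nabla P_{0,k}.
\end{align*}
Let $T^*\in\D^k_{1-\mu,1-\l}$ be the adjoint of $T$. If $\l+\mu=1$, then
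$T^\flat:=\frac12(T-(-1)^kT^*)$ lies in $\D^{k-1}_{\l,\mu}$.

\begin{mainthm}\label{A}
Let $\l,\mu\in\bC$ and $k\in\bN$. Every $\K(M)$-equivariant differential
operator from $\D^k_{\l,\mu}(M)$ to a tensor module is zero, unless the
target is $\T(\bC,w-2c)$ or $\T(V,w-2c+1)$ for an integer $0\le c\le k$.
\begin{enumerate}
\item[(i)] For the target $\T(\bC,w-2c)=\F_{\delta-c/N}$, a basis of the
equivariant operators consists of those maps below whose conditions hold:
\[
\begin{array}{lll}
 c=k, & & P_{0,k};\\[2pt]
 c=k-1, & (\ep_c,\gamma_c)\ne(0,0), & \rs^k(T);\\[2pt]
 c=k-1, & \ep_c=\gamma_c=0, & P_{0,k-1}\ \text{ and }\ \rd^k(T);\\[2pt]
 c=k-2\ge1,\quad & \ep_c=\gamma_c=0, & \rd^{k-1}(T^\flat);\\[2pt]
 c=0\le k-2, & \l=0, & T(1);\\[2pt]
 c=0\le k-2, & \mu=1, & T^*(1).
\end{array}
\]
\item[(ii)] Let the target be $\T(V,w-2c+1)$. If $w=2c$, the equivariant
operators are the maps $\nabla\circ\Phi$ with $\Phi$ as in~(i).
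If $w\ne2c$, they are the multiples of $\rt^k(T)$ when $c=k\ge1$, the
multiples of $\rt^{k-1}(T^\flat)$ when $c=k-1\ge1$ and $\l+\mu=1$, and zero
otherwise.
\item[(iii)] Every equivariant linear map from $\D^k_{\l,\mu}(M)$ to a
tensor module other than $\F_0$ is a differential operator. One to $\F_0$
is the sum of an equivariant differential operator and an invariant linear
functional. A non-zero continuous invariant functional exists only for
compact $M$, and is the integral of an $\F_1$-valued map from~(i).
\end{enumerate}
\end{mainthm}

The subsymbol of \cite{CO} is $\rs^k/\ep_{k-1}$, and the use of $T^\flat$
also appears there. For $k=1$ and $\delta=0$, the map $\rt^k$ is a multiple
of Ovsienko's projection of vector fields onto the sections of $\Xi$
\cite{Ov06}. In general it is a density-valued form of that projection,
applied after contracting the principal symbol $k-1$ times with $\theta$
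as in \cite{FMP07}. The content of Theorem~\ref{A} is that these
constructions and their degenerations give everything. The following
consequence can be read off from~(i).

\begin{cor}\label{subs}
Let $k\ge1$. The fine symbol $P_{0,k-1}$ on $\D^{k-1}$ extends to an
equivariant differential operator on $\D^k$ if and only if
$\delta\ne\frac{\ell+k}{\ell+1}$ or $\l+\mu=1$. The extension is unique if
$\delta\ne\frac{\ell+k}{\ell+1}$. In the remaining case the extensions form
an affine line. For $1\le c\le k-2$, the fine symbol $P_{0,c}$ on $\D^c$
never extends to $\D^k$.
\end{cor}

Existence for $\delta\ne\frac{\ell+k}{\ell+1}$ is observed by continuity in
\cite[Section~7.4]{CO}, and the behavior at the remaining value is
announced there without proof.

\subsection{The fine filtration}

By a \emph{Legendrian curve} we mean a smooth parametrized curve tangent
to $\Xi$.

\meno{\bf Definition.}
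An operator $T$ belongs to $\D^{(b)}_{\l,\mu}(M)$ if, at each point $q$,
we have $(Tg)(q)=0$ for every density $g$ which vanishes to order $>b$
at $q$ along every Legendrian curve through $q$.

\begin{mainthm}\label{B}
For all $\l$ and $\mu$, the spaces $\D^{(b)}_{\l,\mu}(M)$ form a filtration
invariant under all contactomorphisms. In a Darboux chart, $\D^{(b)}$ is
defined by $P_{n,c}=0$ for $n+3c>b$. Hence
\[
 \gr\D^{(b)}_{\l,\mu}=\bigoplus_{n+3c\le b}\Sigma_{n,c}.
\]
No other subsheaf invariant under the contact vector fields has this
graded sheaf.
\end{mainthm}

Since $n+3c=2(n+2c)-(n+c)$, this is the filtration of \cite{CO} whenever
$\delta$ is non-resonant.

\subsection{Submodules}

Some care is needed here, because the operators vanishing to infinite
order on a given closed set always form a $\K(M)$-submodule. We therefore
work either with polynomial coefficients on $\bR^m$, or with the following
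notion.

\meno{\bf Definition.}
\begin{enumerate}
\item[(i)] A \emph{geometric submodule} is a subspace which is closed in
the $C^\infty$ topology and invariant under the flows of all compactly
supported contact vector fields.
\item[(ii)] For pairs in $\bN^2$, write $(n',c')\preceq(n,c)$ if
\[
 n'+c'\le n+c\quad\text{and}\quad n'+3c'\le n+3c,
\]
except that the following relations between distinct pairs are removed:
\begin{enumerate}
\item[(a)] for each $c$, the three relations among $(0,c)$, $(1,c)$, and
$(0,c+1)$;
\item[(b)] if $\l+\mu=1$, those with $n+c-n'-c'$ odd;
\item[(c)] if $\l=0$ or $\mu=1$, those with $(n',c')=(0,0)$.
\end{enumerate}
\end{enumerate}

\begin{mainthm}\label{C}
Assume that $w\notin\{2,4,6,\dots\}$. Then $\preceq$ is a partial order.
For each lower set $S$ of $\{(n,c):n+c\le k\}$, there is a unique geometric
submodule $\N_S(M)$ of $\D^k_{\l,\mu}(M)$ with
\[
 \gr\N_S(M)=\bigoplus_{(n,c)\in S}\Sigma_{n,c}.
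\]
There are no other geometric submodules, except that for $\l=\mu$ one also
has $\N_S(M)\oplus\bC\cdot\mathrm{Id}$ whenever $(0,0)\notin S$.
The same description holds for the submodules of the polynomial module
over the polynomial contact vector fields.
\end{mainthm}

Thus for generic degrees, the order and the fine order account for all
invariant subspaces, up to the three relations in~(a). Those are removed
by the invariants $\rs$ and $\rt$.

\begin{mainthm}\label{D}
For all $\l$, $\mu$, and $b$, the polynomial module
$\D^{(b)}_{\l,\mu}/\D^{(b-1)}_{\l,\mu}$ is uniserial: its submodules form a
chain. If $w\notin\{2,4,6,\dots\}$, then the geometric submodules of
$\D^{(b)}_{\l,\mu}(M)/\D^{(b-1)}_{\l,\mu}(M)$ form a chain for every $M$.
\end{mainthm}

\subsection{Comments on the excluded degrees}

For $w\in\{2,4,6,\dots\}$ we do not determine the whole lattice of
submodules. At these degrees some fine symbol modules are terms of the
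Rumin complex \cite{Rum94}, and the answer depends on the topology of $M$.
For example, if $w=2$, then $\D^{(1)}/\D^{(0)}=\T(V,1)$ is the space of
Rumin 1-forms. For compact $M$, every subspace between the exact and the
closed forms is a geometric submodule. So the second statement of
Theorem~\ref{D} fails in this case if $b_1(M)\ge2$.

\section{The Euclidean contact Lie algebra}\label{Euclid}

\subsection{Darboux coordinates}

Put $\omega(v,u):=\sum(v_{x_i}u_{y_i}-v_{y_i}u_{x_i})$. For $q=(u,z)$, the
\emph{translation}
\[
 h_q(v,r):=\bigl(u+v,\ z+r+\tfrac12\omega(v,u)\bigr)
\]
preserves $\theta$ and the frame $D_{x_i},D_{y_i},\p_z$. The contact vector
field with Hamiltonian $f$, and its action on $\F_\l$, are
\[
 X_f=(f-\tfrac12\E_uf)\p_z+\tfrac12f_z\E_u
 +\sum_i(f_{x_i}\p_{y_i}-f_{y_i}\p_{x_i}),\qquad
 L_\l(X_f)=X_f+N\l f_z.
\]
In particular $E=X_{2z}$. We call eigenvalues of $E$ \emph{weights}.

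The polynomial contact vector fields form a graded Lie algebra
$\dk=\bigoplus_{j\ge-2}\dk_j$, where $\dk_j$ corresponds to the Hamiltonians
of weight $j+2$. Here $\dk_{<0}$ generates the translations,
$\dk_0=\dsp_{2\ell}\oplus\bC E$, and $\dk_1$ generates $\dk_{>0}$. The group
of jets of co-orientation preserving contactomorphisms fixing the origin
is connected: it is an extension of $\bR_+\times\Sp(2\ell,\bR)$ by the
pro-unipotent group of $\dk_{>0}$.

For a covector $a$, write $a_u:=\langle a,u\rangle$, and define the vector
$\bar a$ by $\omega(u,\bar a)=a_u$. Then $\dk_1$ is spanned by the fields
\begin{equation}\label{k1}
 X_{a_u^3/3}=-\tfrac16a_u^3\p_z+a_u^2\p_{\bar a},\qquad
 X_{2za_u}=a_u(\E_u+\E_z)+2z\p_{\bar a}.
\end{equation}

\subsection{The action on total symbols}

The point $h_q(v,r)$ is the image of $q$ under the time one flow of the
frame field with components $(v,r)$. Hence the total symbol satisfies
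\[
 (Tg)(q)=P(q;\p_v,\p_r)(g\circ h_q)(0).
\]
Thus the fiber $\bC[\xi,\zeta]$ at the origin is paired with formal series
in $(v,r)$. If $X_f$ vanishes at the origin, it acts on this fiber by an
operator $\rho(f)$ with transpose
\begin{equation}\label{rho}
 \rho(f)^{\rm tr}=N\mu f_z(0)-L_\l(X_f),
\end{equation}
where $L_\l(X_f)$ is written in the variables $(v,r)$. This follows at once
from $L(X)T=L_\mu(X)T-TL_\l(X)$. In particular, $\dk_{>0}$ acts trivially on
the fiber of $\P^d/\P^{d-1}$, which gives its decomposition into the
$\Sigma_{n,c}$.

\begin{lemma}\label{action}
Let $f_q^+$ be $f\circ h_q$ minus its Taylor terms of weight $\le1$. Then
\[
 (L(X_f)P)(q)=(X_fP)(q)+\rho(f_q^+)P(q),
\]
where $X_f$ acts on the coefficients of $P$.
\end{lemma}

\noindent{\em Proof.}
Translations act only on the coefficients of $P$, so we may assume that
$q=0$. The formula holds for $X_f\in\dk_{<0}$, and it holds if $X_f$
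vanishes at the origin. It is linear in $f$. $\Box$

\subsection{The equivariance equations}

A $W$-valued polynomial $F(p,\sigma,v,r)$ defines a functional
\[
 \phi_F(P):=F(\p_u,\p_z,\p_\xi,\p_\zeta)P\,\big|_{u=z=\xi=\zeta=0},
\]
and, by translation, a differential operator $\Phi_F$ into $\T(W,t)$. The
\emph{order} of a monomial is its degree in $(v,r)$. We write $F\equiv_j0$
if all terms of $F$ have order $\ge j$. On $\D^k$ we may and do take $F$ to
have order $\le k$.

We call $F$ \emph{admissible} if $\phi_F$ is $\dk_0$-equivariant. This means
that $F$ is $\Sp$-equivariant and
\begin{equation}\label{hom}
 (\E_p+2\E_\sigma+w-\E_v-2\E_r)F=tF.
\end{equation}
For a covector $a$, put $a_p:=\langle p,\bar a\rangle$,
$\alpha:=\langle a,\p_p\rangle$, $\beta:=\langle\p_v,\bar a\rangle$, and
\begin{align*}
 \sC&:=-\tfrac16\sigma\alpha^3+a_p\alpha^2-2a_v\beta\alpha
        -a_v^2\beta+\tfrac16a_v^3\p_r,\\
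 \sZ&:=(t-1-\E_\sigma)\alpha+2a_p\p_\sigma-\omega(v,\p_p)\beta
        -a_v(\p_p\cdot\p_v+\E_v+\E_r+2N\l)-2r\beta.
\end{align*}

\begin{prop}\label{eqs}
For admissible $F$, the compositions of $\phi_F$ with the actions of the
two fields in~\eqref{k1} are $\phi_{\sC F}$ and $\phi_{\sZ F}$. The
equivariant differential operators from $\D^k(M)$ to $\T(W,t)$ correspond
bijectively to the admissible $F$ of order $\le k$ such that, for all $a$,
\begin{equation}\label{main}
 \sC F\equiv_{k+1}0,\qquad \sZ F\equiv_{k+1}0.
\end{equation}
\end{prop}

\noindent{\em Proof.}
Transposition replaces $u,z,\p_u,\p_z$ by $\p_p,\p_\sigma,p,\sigma$ and
reverses products. Apply Lemma~\ref{action} and~\eqref{rho}.
For $f=\frac13a_u^3$ we have $f_q^+=a_ua_v^2+\frac13a_v^3$. The field $X_f$
and these two terms contribute, respectively,
\[
 -\tfrac16\sigma\alpha^3+a_p\alpha^2,\qquad -2a_v\beta\alpha,\qquad
 \tfrac16a_v^3\p_r-a_v^2\beta.
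\]
For $f=2za_u$ we have $f_q^+=2a_ur+a_v\omega(v,u)+2ra_v$, and the four
contributions are
\begin{gather*}
 (\E_p+\E_\sigma)\alpha+2a_p\p_\sigma,\qquad (w-\E_v-2\E_r)\alpha,\\
 -\omega(v,\p_p)\beta-a_v\,\p_p\cdot\p_v,\qquad
 -a_v(\E_v+\E_r+2N\l)-2r\beta.
\end{gather*}
By~\eqref{hom}, their sum applied to $F$ is $\sZ F$.

Hamiltonians can be cut off, so an equivariant differential operator on
$M$ commutes with all local contact vector fields. Being translation
invariant, it is locally of the form $\Phi_F$. Now $\Phi_F$ commutes with
$\dk$ if and only if $\phi_F$ is $\dk_0$-equivariant and is annihilated by
$\dk_{>0}$, that is, if and only if $F$ is admissible and~\eqref{main} holds.
In that case the connectedness of the jet group shows that $\Phi_F$ is
independent of the Darboux chart. So it is defined on $M$, and since $M$
is connected, $F$ is the same at all points. $\Box$

\medskip
We will also apply these equations to equivariant maps of polynomial
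modules. Such a map is determined by its value at the origin, which is a
homogeneous functional and hence some $\phi_F$.

\section{Singular vector calculations}\label{Singular}

We evaluate an $S^nV$-valued polynomial on a covector $e$, obtaining a
form of degree $n$ in $e$. Put
\[
 s:=\langle p,v\rangle,\qquad \tau:=s+\sigma r,\qquad
 \kappa:=\langle a,\bar e\rangle.
\]
By the first fundamental theorem for $\Sp$ \cite{We39}, an equivariant
polynomial is then a polynomial in $e_v,e_p,s,\sigma,r$. On these,
\[
 \alpha=a_v\p_s+\kappa\p_{e_p},\qquad \beta=a_p\p_s-\kappa\p_{e_v},
\]
and $\alpha$ and $\beta$ commute with $a_v,a_p,\kappa$. When $a,e,p,v$ are
restricted to a symplectic plane, the pairings $a_v,a_p,e_v,e_p,s$ remain
algebraically independent, and
\begin{equation}\label{plane}
 \kappa s=a_ve_p-a_pe_v.
\end{equation}
Restricting in this way lets us treat all $\ell\ge1$ at once.

\subsection{The possible targets}

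\begin{lemma}\label{targets}
If~\eqref{main} has a non-zero admissible solution, then $W$ is $\bC$
or $V$.
\end{lemma}

\noindent{\em Proof.}
The only term of $\sZ$ which lowers the degree in $v$ is $-2r\beta$, and it
preserves the order. So the part of $F$ of lowest degree in $v$ is killed
by every $\beta$. Hence $F|_{v=0}\ne0$. This is an equivariant polynomial
in $p$, so $W=S^nV$ for some $n$, and $F|_{v=0}=e_p^n\,g(\sigma,r)$.
At $v=0$, the first equation of~\eqref{main} reads
\[
 n(n-1)\kappa^2\bigl(a_pe_p^{n-2}-\tfrac16(n-2)\sigma\kappa e_p^{n-3}\bigr)g=0.
\]
The two terms have different degrees in $p$, so $n\le1$. $\Box$

\subsection{Scalar invariants}

Define the following operators on $\bC[s,\sigma,r]$:
\begin{gather*}
 \sA:=\p_s^2+\p_s,\qquad \sB:=\p_r-\sigma\p_s^3,\qquad \sD:=\p_\sigma-r\p_s,\\
 \sH_t:=(t-2N-\E_\sigma-\E_s)\p_s-\E_s-\E_r-2N\l.
\end{gather*}
The kernel of $\sD$ is $\bC[\tau,r]$. For $F=F(s,\sigma,r)$ we have
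$\omega(v,\p_p)\beta F=a_v\p_sF$ and
$\p_p\cdot\p_vF=(2\ell+\E_s)\p_sF$. Therefore
\begin{equation}\label{scal}
 \sC F=a_v^2\bigl(\tfrac16a_v\sB F-a_p\sA F\bigr),\qquad
 \sZ F=a_v\sH_tF+2a_p\sD F.
\end{equation}
So~\eqref{main} is equivalent to
\begin{equation}\label{scaleq}
 \sD F=0,\qquad \sH_tF\equiv_k0,\qquad \sA F\equiv_{k-1}0,\qquad
 \sB F\equiv_{k-2}0.
\end{equation}

\begin{lemma}\label{ode}
A non-zero admissible solution of~\eqref{scaleq} requires $t=w-2c$ with
$0\le c\le k$. For such $t$, put $j:=k-c$. The admissible solutions are the
polynomials $r^cG(\tau)$ with $\deg G\le j$ such that
\begin{equation}\label{ODE}
 G''+G'\equiv0,\quad cG\equiv0\pmod{\tau^{j-1}},\qquad
 \ep_cG'\equiv\gamma_cG\pmod{\tau^j}.
\end{equation}
(Congruences modulo non-positive powers of $\tau$ are void.)
\end{lemma}

\noindent{\em Proof.}
The equation $\sD F=0$ and~\eqref{hom} give $F=r^cG(\tau)$ and $t=w-2c$.
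Then
\begin{gather*}
 \sA F=r^c(G''+G'),\qquad \sB F=cr^{c-1}G+\sigma r^c(G'-G'''),\\
 \sH_tF=r^c\bigl(\ep_cG'-\gamma_cG-\tau(G''+G')\bigr).
\end{gather*}
The condition on $\sA F$ is the first congruence. It implies that the last
terms of $\sB F$ and $\sH_tF$ are negligible, which gives the other two.
$\Box$

\subsection{Vector invariants}

Let $F=e_vF_0+e_pF_1$ with $F_0,F_1\in\bC[s,\sigma,r]$, and put
\[
 R:=(t-1-\E_\sigma)F_1+2rF_0,\qquad
 R':=2\p_sF_0+F_0-\tfrac12\sigma\p_s^2F_1.
\]
Here $\omega(v,\p_p)\beta F=a_v\p_sF+a_pe_v\p_sF_1$, and in the formula for
$\p_p\cdot\p_v$ the constant $2\ell$ becomes $2\ell+1$. We obtain
\begin{align}
 \sC F&=a_v^2\bigl(\tfrac16a_v(e_v\sB F_0+e_p\sB F_1)
        -a_p(e_v\sA F_0+e_p\sA F_1)+\kappa R'\bigr),\label{vecC}\\
 \sZ F&=a_ve_v(\sH_{t-1}-1)F_0+a_ve_p\sH_{t-1}F_1\label{vecZ}\\
      &\qquad+a_pe_v(2\sD F_0-\p_sF_1)+2a_pe_p\sD F_1+\kappa R.\notag
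\end{align}

\begin{lemma}\label{vector}
If $F$ is an admissible solution of~\eqref{main}, then $R=0$, so that $F_1$
determines $F$. Moreover $F_1=r^cG(\tau)$ is a solution of~\eqref{scaleq}
for the parameter $t-1=w-2c$, and
\begin{equation}\label{extra}
 (t-1)(2G'+G)\equiv0\pmod{\tau^{k-c}}.
\end{equation}
If $t\ne1$ and $F\ne0$, then $c\ge1$.
\end{lemma}

\noindent{\em Proof.}
Multiply~\eqref{vecZ} by $s$ and substitute~\eqref{plane}. The coefficients
of $a_pe_p$, $a_pe_v$, and $a_ve_p$ give
\[
 \sD F_1=0,\qquad s(2\sD F_0-\p_sF_1)=R,\qquad
 s\sH_{t-1}F_1+R\equiv_{k+1}0.
\]
The first two equations are exact, because their terms have order $\le k$.
The first gives $\sD R=r(2\sD F_0-\p_sF_1)$. By the second,
$\sD(sR)=s\sD R-rR=0$. So $sR$ is a polynomial in $\tau$ and $r$ which
vanishes at $s=0$. Hence $R=0$ and $\sH_{t-1}F_1\equiv_k0$.

Treating~\eqref{vecC} in the same way, we find
\[
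 \sA F_1\equiv_{k-1}0,\qquad s\sA F_0+R'\equiv_{k-1}0,\qquad
 \tfrac16s\sB F_1+R'\equiv_{k-1}0.
\]
Applying $\sA$ to $R=0$ shows that $\sA F_0\equiv_{k-2}0$. Therefore
$R'\equiv_{k-1}0$ and $\sB F_1\equiv_{k-2}0$. Thus $F_1$
satisfies~\eqref{scaleq}, and $F_1=r^cG(\tau)$. Now $R=0$ gives
\begin{align*}
 F_0&=-\tfrac12r^{c-1}\bigl((t-1)G-\sigma rG'\bigr),\\
 R'&=-\tfrac12r^{c-1}\bigl((t-1)(2G'+G)-\sigma r(G''+G')\bigr).
\end{align*}
The second formula and~\eqref{ODE} yield~\eqref{extra}. If $c=0$, then $F_0$
is a polynomial only when $(t-1)G=0$. $\Box$

\subsection{Proof of Theorem~\ref{A}}

Lemmas~\ref{targets}, \ref{ode}, and~\ref{vector} give the list of targets.

(i) We solve~\eqref{ODE}. If $j=0$, then $G$ is an arbitrary constant, and
$r^k$ corresponds to $k!\,P_{0,k}$. If $j=1$, the only condition is
$\ep_cG'(0)=\gamma_cG(0)$. The polynomials $r^c$ and $r^c\tau$ correspond to
$c!\,P_{0,c}$ and $c!\,\rd^{c+1}$. This gives the two lines with $c=k-1$.

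If $j\ge2$, the first congruence says that $G$ is the truncation of
$G_1+G_2\exp(-\tau)$ for constants $G_1,G_2$. The third then becomes
$\gamma_cG_1=(\ep_c+\gamma_c)G_2=0$. For $c=0$ this reads
$\l G_1=(\mu-1)G_2=0$. The maps $T(1)$ for $\l=0$ and $T^*(1)$ for $\mu=1$
are equivariant and independent, so they form a basis. For $c\ge1$, the
second congruence forces $G=0$ if $j\ge3$, and $G_1=-G_2$ if $j=2$. So there
is a non-zero solution only if $j=2$ and $\ep_c=\gamma_c=0$, and it is
unique up to scale. In that case $\l+\mu=1$, and $\rd^{k-1}(T^\flat)$ is
equivariant and non-zero.

(ii) By Lemma~\ref{vector}, the map $F\mapsto F_1$ embeds the vector
solutions in the scalar ones. If $t=1$, composition with $\nabla$ is an
embedding in the opposite direction, so it is bijective.

Let $t\ne1$, so that $c\ge1$. If $j=0$, then $F$ is proportional to
$r^{k-1}((t-1)e_v-2re_p)$. This is a solution by~\eqref{vecC}
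and~\eqref{vecZ}, and it corresponds to $(k-1)!\,\rt^k$. If $j=1$, then
$2G'(0)=-G(0)$ and $\ep_cG'(0)=\gamma_cG(0)$. These have a non-zero solution
only if $\ep_c+2\gamma_c=0$, that is, $\l+\mu=1$. It is then unique up to
scale, and $\rt^{k-1}(T^\flat)$ is one. If $j\ge2$, then $G(0)=0$
by~\eqref{ODE} and $G'(0)=0$ by~\eqref{extra}, so $G=0$.

(iii) Let $\Psi$ be equivariant and linear, and let $T$ vanish on an open
set $U$. Then $\Psi(T)$ is killed by all contact vector fields supported in
$U$. So its value at each point of $U$ is $\dk_0$-invariant, and hence is
zero unless the target is $\F_0$. Thus for any other target $\Psi$ does not
increase supports, and is a differential operator by Peetre's theorem
\cite{Pe60}. If the target is $\F_0$, this applies to $\nabla\Psi$, which
by~(ii) equals $\nabla\Phi$ for an equivariant differential operator
$\Phi$. Then $\Psi-\Phi$ takes values in the constants.

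A continuous invariant functional is a compactly supported distribution.
It is translation invariant in each chart, and so it is smooth there.
Hence it is the integral of an invariant bundle map to $\F_1$. Such a map
is either zero or nowhere zero, and the latter forces $M$ to be compact.
$\Box$

\section{Legendrian curves}\label{Fine}

Assign degree 1 to $u$ and degree 3 to $z$. Let $I_b$ be the ideal of formal
series all of whose monomials have degree $>b$.

\begin{lemma}\label{leg}
A function vanishes to order $>b$ at the origin along every Legendrian
curve if and only if its Taylor series lies in $I_b$.
\end{lemma}

\noindent{\em Proof.}
Along a Legendrian curve starting at the origin, with parameter
$\varepsilon$, we have $u=O(\varepsilon)$ and
$\dot z=-\frac12\omega(u,\dot u)=O(\varepsilon^2)$. Hence
$z=O(\varepsilon^3)$, and the condition is sufficient. Conversely, let $g_j$
be the non-zero part of lowest degree $j$ in the Taylor series of $g$. The
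curve
\[
 u=\varepsilon u_1+\varepsilon^2u_2,\qquad
 z=-\tfrac16\omega(u_1,u_2)\,\varepsilon^3
\]
is Legendrian, and along it
$g=\varepsilon^jg_j\bigl(u_1,-\frac16\omega(u_1,u_2)\bigr)+O(\varepsilon^{j+1})$.
The leading coefficient is non-zero for generic $u_1,u_2$. $\Box$

\subsection{Proof of Theorem~\ref{B}}

Invariance is clear from the definition. By Lemma~\ref{leg} and
translation, $T\in\D^{(b)}$ if and only if $P(q)$ annihilates $I_b$ for
every $q$. This means that $P_{n,c}=0$ for $n+3c>b$.

Uniqueness follows from a weight count like that of \cite[Section~6]{CO}.
Let $\N$ be an invariant subsheaf with the same graded sheaf. It suffices to
show that $\N\subset\D^{(b)}$. If not, take the least $d$ with
$\N\cap\P^d\not\subset\D^{(b)}$. The projection of $\N\cap\P^d$ to
$\P^d/(\P^d\cap\D^{(b)})$ is non-zero and factors through the degree $d$
part of $\gr\N$. Passing to a leading component, we obtain a non-zero
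equivariant sheaf map
\[
 \Sigma_{n,c}\to\Sigma_{n',c'},\qquad n+3c\le b<n'+3c'.
\]
It is a translation invariant differential operator, homogeneous of
Heisenberg order $j=(n+2c)-(n'+2c')\ge0$. Hence $S^{n'}V$ occurs in
$S^iV\otimes S^nV$ for some $i\le j$, and so $n-n'\le j$. But then
\[
 2(n+3c)-2(n'+3c')=3j-(n-n')\ge0,
\]
a contradiction. $\Box$

\section{The submodules}\label{Sub}

Except in Section~\ref{manifolds}, all modules in this section are
$\dk$-modules with polynomial coefficients on $\bR^m$.

\subsection{Composition factors}

We need a case of the classification announced by Kostrikin \cite{Ko78}
and proved by Bakalov, D'Andrea, and Kac \cite{BDK13}. We state it for the
restricted duals of their induced modules.

\begin{thm}\label{irr}
The polynomial module $\T(S^nV,t)$ is irreducible unless $(n,t)$ is
$(0,0)$, $(1,1)$, or $(1,2\ell+1)$. In these cases it has exactly one proper
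non-zero submodule, the kernel of the Rumin differential. The targets of
the differentials are, respectively,
\[
 \T(V,1);\qquad
 \T(\Lambda^2_0V,2)\ \text{ if }\ell\ge2,\quad \T(V,3)\ \text{ if }\ell=1;
 \qquad \T(\bC,2\ell+2).
\]
Here $\Lambda^2_0V$ is the primitive part of $\Lambda^2V$.
\end{thm}

Let $C_{n,c}$ be the space of operators whose total symbol is a constant
element of $S^nV\zeta^c$. It is an irreducible $\Sp$-module. The $C_{n,c}$
with $n+2c=d$ span the weight space of $\P^d$ of weight $w-d$, and
$\P^{d-1}$ has only higher weights. Therefore, if $\N$ is a submodule and
$\gr\N\supset\Sigma_{n,c}$, then $\N\supset C_{n,c}$.

Let $\M_{n,c}$ be the submodule generated by $C_{n,c}$, except that
$\M_{0,0}:=\D^0$. Write $(n,c)\to(n',c')$ if $\M_{n,c}\supset\M_{n',c'}$.

Suppose that $w\notin\{2,4,\dots\}$. By Theorem~\ref{irr}, the
$\Sigma_{n,c}$ are irreducible, except that for $w=0$ the module
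$\Sigma_{0,0}$ has the two factors $\bC$ and $\Sigma_{0,0}/\bC$. All these
factors have distinct lowest weight spaces as $\dk_0$-modules, so $\D^k$ is
multiplicity free. Hence a submodule is determined by its set of
composition factors, and the set attached to a sum is the union of the sets.
Moreover, $\M_{n,c}$ is the smallest submodule having the factor
$\Sigma_{n,c}$ (respectively $\Sigma_{0,0}/\bC$). Thus the submodules are
governed by the relation $\to$, which we now compute.

\begin{lemma}\label{nolink}
Let $w\notin\{2,4,\dots\}$. If $(n',c')\not\preceq(n,c)$, then
$\M_{n,c}\cap C_{n',c'}=0$.
\end{lemma}

\noindent{\em Proof.}
We have $\M_{n,c}\subset\D^{n+c}\cap\D^{(n+3c)}$ by Theorem~\ref{B}, so only
the removed relations need attention. For~(a), $\rs^{c+1}$ kills $C_{1,c}$
and $C_{0,c+1}$, and is injective on $C_{0,c}$ because $\ep_c\ne0$.
Similarly, $\rt^{c+1}$ kills $C_{0,c+1}$, and is injective on $C_{1,c}$
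because $w\ne2c+2$. For~(b), the equivariant map $T\mapsto T^*$ acts on
$C_{n,c}$ by $(-1)^{n+c}$. For~(c), the maps $T(1)$ and $T^*(1)$ kill every
$C_{n,c}$ other than $C_{0,0}$. $\Box$

\subsection{The basic links}

\begin{lemma}\label{links}
For all $\l$ and $\mu$ we have
\begin{enumerate}
\item[(1)] $(n,c)\to(n-3,c+1)$ if $n\ge3$;
\item[(2)] $(n,c)\to(n+1,c-1)$ if $n,c\ge1$;
\item[(3)] $(n,c)\to(n-1,c)$ if $n\ge2$ and $\l+\mu\ne1$;
\item[(4)] $(0,c)\to(2,c-2)$ if $c\ge2$.
\end{enumerate}
If $w\notin\{2,4,\dots\}$, we also have
\begin{enumerate}
\item[(5)] $(2,0)\to(0,0)$ if $\l\ne0$ and $\mu\ne1$;
\item[(6)] $(3,0)\to(1,0)$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.}
In (1)--(3), let $(n',c')$ be the target, and suppose that
$C_{n',c'}\not\subset\M_{n,c}$. By complete reducibility under $\Sp$, there
is an admissible $S^{n'}V$-valued $F$, equal to $e_v^{n'}r^{c'}$ at
$p=\sigma=0$, such that $\phi_F$ vanishes on $\M_{n,c}$. In particular it
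vanishes on $\dk_1C_{n,c}$. So at $p=\sigma=0$, the parts of $\sC F$ and
$\sZ F$ of bidegree $(n,c)$ in $(v,r)$ are zero. Besides $e_v^{n'}r^{c'}$,
only the term of $F$ which is linear in $p$ and of bidegree $(n,c)$
contributes to these parts.

For (1) there is no such term, and $\sC F$ gives
$\frac{c+1}6a_v^3e_v^{n-3}r^c\ne0$, a contradiction.

For (2) the relevant terms are $e_v^{n+1}r^{c-1}+he_v^ne_pr^c$, with $h$
constant. Then $\sC F$ gives $2hn\kappa^2a_ve_v^{n-1}r^c$, so $h=0$. Now
$\sZ F$ gives $2(n+1)\kappa e_v^nr^c\ne0$.

For (3) they are $(1+hs)e_v^{n-1}r^c$. Then $\sC F$ gives
$(n-1)(2h+1)\kappa a_v^2e_v^{n-2}r^c$, so $h=-\frac12$. Now $\sZ F$ gives
$a_ve_v^{n-1}r^c$ times
\[
 h\,\ep_{n+c-1}-\gamma_{n+c-1}=-N(\l+\mu-1)\ne0.
\]

For (4), put $x:=x_1$, $\eta:=\xi_{y_1}$, $t:=w-2c$, and $Z:=L(X_{2xz})$.
Lemma~\ref{action} gives
\begin{align*}
 Z\zeta^c&=tx\zeta^c-2c\,\eta\zeta^{c-1},\\
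 Z(x\zeta^c)&=(t+1)x^2\zeta^c-2c\,x\eta\zeta^{c-1},\\
 Z(\eta\zeta^{c-1})&=(t+2)x\eta\zeta^{c-1}-2(c-1)\eta^2\zeta^{c-2},\\
 L(X_{2x^2z})\zeta^c&=tx^2\zeta^c-4c\,x\eta\zeta^{c-1}.
\end{align*}
Hence $\bigl(Z^2-(t+1)L(X_{2x^2z})\bigr)\zeta^c=4c(c-1)\eta^2\zeta^{c-2}$.

Suppose that (5) fails. By Lemma~\ref{nolink}, the quotient of $\D^{(2)}$ by
$\M_{2,0}+\M_{1,0}$ is $\Sigma_{0,0}$ if $w\ne0$. If $w=0$, divide also by
the constants, to obtain $\Sigma_{0,0}/\bC\subset\T(V,1)$. We get an
admissible $F$ with $\sC F,\sZ F\in I_2$, where $I_2$ is written in the
variables $(v,r)$. Modulo $I_2$, either $F=G(s)$, or $t=1$ and $F_1=G(s)$,
with $G(0)\ne0$ in both cases. In the second case $R$ vanishes modulo $r$.
Use~\eqref{scal} in the first case. In the second, use the coefficients of
$a_pe_p$ in~\eqref{vecC} and of $a_ve_p$ in~\eqref{vecZ}, after
substituting~\eqref{plane}. Either way, $G$ satisfies~\eqref{ODE} with $c=0$
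and $j=2$. As we saw, this forces $\l=0$ or $\mu=1$.

If $\l+\mu\ne1$, then (6) follows from (3). Let $\l+\mu=1$, and suppose that
(6) fails. By Lemma~\ref{nolink}, the quotient of $\D^{(3)}$ by
$\M_{3,0}+\M_{0,1}+\M_{2,0}+\M_{0,0}$ is $\Sigma_{1,0}$. So there is a
polynomial
\[
 F=e_v(1+g_1s+g_2s^2)+he_pr
\]
with $t=w-1$ and $\sC F,\sZ F\in I_3$. The $r$-term of~\eqref{vecZ} gives
$(w-2)h=-2$, and~\eqref{vecC} gives
\[
 \tfrac16h\,a_ve_p-(2g_2+g_1)a_pe_v+\kappa\bigl(2g_1+1+(4g_2+g_1)s\bigr)=0.
\]
By~\eqref{plane}, $g_1=-\frac12$, $g_2=\frac16$, and $h=-1$. Thus $w=4$,
which is excluded. $\Box$

\subsection{Proof of Theorem~\ref{C} for polynomial coefficients}

We show that $(n',c')\preceq(n,c)$ implies $(n,c)\to(n',c')$. Put
\[
 K:=(n+c)-(n'+c'),\qquad B:=(n+3c)-(n'+3c'),
\]
so that $B-K=2(c-c')$ and $3K-B=2(n-n')$. The relations removed by~(a) are
those with $(n,K,B)=(1,1,1)$, $(0,1,3)$, or $(0,0,2)$. We induct on $K+B>0$,
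in each case applying a link that leads to a pair still $\succeq(n',c')$.

If $n=0$, then $B\ge3K$, so $B\ge4$ by~(a), and hence $c\ge2$. Apply~(4).
If $n,c\ge1$ and $B\ge2$, apply~(2). In both cases the new first entry is at
least~2, so~(a) does not intervene.

Otherwise $n\ge1$, and $c=0$ or $B\le1$. Then $B\le K\le n$. If $K$ is odd,
then $\l+\mu\ne1$ and $B\ge1$, and $n\ge2$ by~(a). Apply~(3); afterwards $K$
is even and $B\le K$, so~(a) does not intervene. If $K$ is even and $n\ge4$,
apply~(1); afterwards $K$ is even and $n\ge1$. Finally, if $K$ is even and
$n\le3$, then $K=2$ and $(n,B)$ is $(3,0)$, $(3,2)$, or $(2,2)$. These are
the links (1), (6), and~(5).

Together with Lemma~\ref{nolink}, this identifies $\succeq$ with $\to$, so
it is a partial order. The submodules of $\D^k$ are therefore the sums
$\N_S:=\sum_{(n,c)\in S}\M_{n,c}$ over lower sets $S$, and, when $w=0$ and
$(0,0)\notin S$, the modules $\N_S\oplus\bC$. $\Box$

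\subsection{Proof of Theorem~\ref{C} on a manifold}\label{manifolds}

Given a polynomial submodule $\N$, let $\N(M)$ consist of those $T$ such
that, in every centered Darboux chart, each weight component of the Taylor
series of $T$ lies in $\N$. Since the jet group is connected, one chart at
each point suffices. Clearly $\N(M)$ is a geometric submodule.

Deleting the components $P_{n,c}$ with $(n,c)\notin S$ maps $\N_S$
bijectively onto $\bigoplus_S\Sigma_{n,c}$. The inverse $J$ commutes with
translations and with $\dk_0$, so it is a differential operator. It
preserves leading terms in the Heisenberg filtration. In a chart, the
elements of $\N_S(M)$ are exactly the $J(P)$ with $P$ smooth. This has the
following consequences.
\begin{itemize}
\item On compact subsets of a chart, elements of $\N_S(M)$ are limits of
elements of $\N_S$.
\item We have $\gr\N_S(M)=\bigoplus_S\Sigma_{n,c}$, and each element of
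$\N_S(M)$ is a locally finite sum of elements supported in charts. This
follows by a partition of unity and descending induction on the Heisenberg
order.
\item If $w=0$ and $(0,0)\notin S$, then $(\N_S\oplus\bC)(M)=\N_S(M)\oplus\bC$.
\end{itemize}

Moreover, every continuous functional $\psi$ on $\N_S(M)$ which is invariant
under the compactly supported contact vector fields is zero. Indeed, in a
chart $\psi\circ J$ is a translation invariant distribution, and so is the
integral of a constant functional. Invariance under $\dk_0$ makes it vanish
on every $\Sigma_{n,c}$ other than $\F_1$. But $\F_1$ does not occur, since
$w\ne2N+2c$.

Now let $\Y$ be a geometric submodule. Let $\N$ be the span of the weight
components of the Taylor series of its elements at one point. This is a
polynomial submodule, so it is $\N_S$ or $\N_S\oplus\bC$. The contact flows
act transitively on $M$, so $\N$ is independent of the point, and
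$\Y\subset\N(M)$. It remains to prove that $\Y\supset\N_S(M)$.

Let $\psi$ be a compactly supported distribution annihilating $\Y$, and let
$X$ be a contact vector field supported in a Darboux ball. Then
$\psi':=\psi\circ L(X)$ annihilates $\Y$ and is supported in the ball.
For $0<\varepsilon\le1$, the dilation
$\Delta_\varepsilon(u,z)=(\varepsilon u,\varepsilon^2z)$ agrees near its
support with a map in a compactly supported contact flow. Hence
$\psi'(\Delta_\varepsilon^*T)=0$ for $T\in\Y$. Expanding as $\varepsilon\to0$,
we see that $\psi'$ kills each weight component of the Taylor series of $T$.
So it kills $\N_S$, and by approximation it kills $\N_S(M)$.

Thus $\psi$ restricts to an invariant functional on $\N_S(M)$, which must be
zero. The Hahn--Banach theorem gives $\Y\supset\N_S(M)$. $\Box$

\subsection{Proof of Theorem~\ref{D}}

By link~(1), the pairs with $n+3c=b$ form a chain. So the statement on $M$
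follows from Theorem~\ref{C}. We prove the polynomial statement for
arbitrary $\l$ and $\mu$.

Let $\Q_c$ be the image of $\D^{(b)}\cap\P^{b-c}$ in $\D^{(b)}/\D^{(b-1)}$.
Then $\Q_c/\Q_{c+1}=\Sigma_{n,c}$, where $n=b-3c$. The last non-zero $\Q_c$ is
uniserial by Theorem~\ref{irr}. So it suffices to prove, by descending
induction on $c$, that if $n\ge3$, then a submodule $\N$ of $\Q_c$ not
contained in $\Q_{c+1}$ equals $\Q_c$.

Since $\Sigma_{n,c}$ is irreducible, $\N+\Q_{c+1}=\Q_c$. Comparing weights,
we see that $\N$ contains the image of $C_{n,c}$. By link~(1), it contains
the image of $C_{n-3,c+1}$. If $n\ge6$, then $\N\supset\Q_{c+1}$ by induction.
If $n<6$, then $\Q_{c+1}=\Sigma_{n-3,c+1}$. So we are done unless $n$ is 3
or~4 and $\N\cap\Q_{c+1}$ is the kernel of a Rumin differential.

In that case the differential, say of Heisenberg order $j$, extends to an
equivariant map from $\Q_c$ to its target $\T(W,t)$. The corresponding
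polynomial is $F=r^{c+1}f+r^cg$. Here $f\ne0$ has degree $n-3$ in $v$, while
$g$ has degree $n$ in $v$ and satisfies $(\E_p+2\E_\sigma)g=(j+1)g$. The part
of $\sC F$ of bidegree $(n,c)$ must vanish:
\begin{equation}\label{last}
 \bigl(-\tfrac16\sigma\alpha^3+a_p\alpha^2-2a_v\beta\alpha\bigr)g
 +\tfrac{c+1}6a_v^3f=0.
\end{equation}

If $W$ is $\bC$ or $\Lambda^2_0V$, then $n=4$ and $j=1$. As $W$ does not occur
in $S^4V\otimes S^iV$ for $i\le2$, we get $g=0$. If $W=V$, then $n=j+2$, and
so $g=he_vs^{n-1}$ for a constant $h$. After substituting~\eqref{plane}, the
only term of~\eqref{last} not divisible by $a_v^3$ is
$-hn(n-1)a_v^2a_pe_vs^{n-3}$. So again $g=0$. In both cases~\eqref{last} gives
$f=0$, a contradiction. $\Box$

\end{document}
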